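\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\bnd}{\partial}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fk}{\mathfrak}
\newcommand{\dom}{\succcurlyeq}

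\title[Boundaries of algebraic pairs and of Lie pairs]{Furstenberg boundaries of algebraic pairs\\ and of Lie pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Monod attached a universal affine flow to every pair of topological groups $H<G$, proved that it is the simplex of measures on a compact space $\bnd(G,H)$, and computed that space in several cases. We strengthen the simplex theorem and deduce that $\bnd(G,H)$ is always maximally highly proximal. We then compute $\bnd(G,H)$ for all pairs of linear algebraic groups over any local field: it is the Samuel compactification of an explicit homogeneous space. For connected Lie groups, the same answer holds exactly when a certain adjoint orbit is locally closed, and this can fail. In characteristic zero, we also identify relative co-amenability with degeneration of Lie algebras.
\end{abstract}
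\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a topological group. By a \textbf{$G$-flow} we mean a non-empty compact space with a continuous $G$-action. It is \textbf{affine} if it is a convex subset of a locally convex space and the action is affine; \textbf{$G$-morphisms} are continuous affine equivariant maps. Given a subgroup $H<G$, an \textbf{affine $(G,H)$-flow} is one in which $H$ fixes a point, and it is \textbf{irreducible} if no proper affine subflow has this property.

Monod~\cite{Monod} constructed an irreducible affine $(G,H)$-flow $\Delta(G,H)$ that maps to all others. His main general result is that $\Delta(G,H)$ is a Bauer simplex: it is the space $\prob(\bnd(G,H))$ of probability measures on a $G$-flow $\bnd(G,H)$, the \textbf{Furstenberg boundary of the pair}. For $H=1$ one finds Furstenberg's boundary $\bnd(G)$. For discrete groups, the same space arises in the work of Bearden--Kalantar~\cite{BK}.

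Being a Bauer simplex amounts to the following: the maximum of two continuous affine functions always has a least continuous affine majorant~\cite[II.4.1]{Alfsen}. We begin by showing that $\Delta(G,H)$ admits such majorants for many discontinuous functions as well. Call a bounded real function $\psi$ on a $G$-set \textbf{$G$-uniform} if $\sup_z|\psi(gz)-\psi(z)|\to 0$ as $g\to 1$.

\begin{thm}\label{thm:env}
For every pair $H<G$, every $G$-uniform lower semi-continuous convex function on $\Delta(G,H)$ has a least continuous affine majorant.
\end{thm}

Every compact space is the extreme boundary of some Bauer simplex. Theorem~\ref{thm:env}, in contrast, puts strong constraints on $\bnd(G,H)$.

\begin{cor}\label{cor:MHP}
\leavevmode
\begin{enumerate}[(i)]
\item The flow $\bnd(G,H)$ is \textbf{maximally highly proximal}: for every open set $A\se\bnd(G,H)$ and every identity neighbourhood $U\se G$, the set $\ol{UA}$ is a neighbourhood of $\ol A$.
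\item If $G$ is locally compact and $\bnd(G,H)$ is metrisable, then $\bnd(G,H)$ is a homogeneous space of $G$.
\end{enumerate}
\end{cor}

For discrete $G$, point~(i) is extremal disconnectedness, which follows from~\cite{BK}. For $G$ Polish and $H=1$, see Zucker~\cite{Zucker}, from whom we take this form of the definition.

\medskip
The basic examples of maximally highly proximal flows are Samuel compactifications. If $\Omega$ is a locally compact $G$-space, let $\sigma(\Omega)$ be the spectrum of the algebra of continuous $G$-uniform functions on $\Omega$. This $G$-flow contains $\Omega$ as a dense open subset, and every continuous $G$-map from $\Omega$ to a $G$-flow extends to it. For $\Omega=G/L$, it is the \textbf{Samuel compactification} of $G/L$.

Our main goal is a relative version of Furstenberg's identification of $\bnd(G)$ with a homogeneous space~\cite{Fur63}. Monod showed that $\bnd(G,H)$ is homogeneous when $H$ has a co-compact hull, and equals $G/H$ for parabolic subgroups. He also treated the pair $\SL_n(\RR)<\RR^n\rtimes\SL_n(\RR)$, where the answer is $\sigma(G/H)$; see Theorems~5.1, 1.13 and~7.3 in~\cite{Monod}. The last computation rests on the uniqueness of an invariant mean, a property studied further for discrete groups by Bekka--Kalantar~\cite{BeK}. We know of no other general computation for algebraic pairs. It turns out that a single formula covers them all.

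Let $k$ be a local field of any characteristic. An \textbf{algebraic group} will mean a Zariski-closed subgroup of some $\GL_n(k)$, with its locally compact topology.

\begin{defi}
Let $H$ be any subgroup of $\GL_n(k)$, with Zariski closure $H^z$. The \textbf{core} of $H$ is the smallest Zariski-closed normal subgroup $M\lhd H^z$ such that $\ol{HM}/M$ is amenable.
\end{defi}

Its existence is part of Lemma~\ref{lem:core}. When $H$ is algebraic, the condition is simply that $H/M$ be amenable. This is the amenable analogue of Shalom's discompact radical~\cite{Shalom}.

\begin{thm}\label{thm:alg}
Let $H<G$ be algebraic groups over $k$. Let $M$ be the core of $H$ and $N$ its normaliser in $G$. Then $N/M$ has a maximal co-compact amenable closed subgroup $L/M$, unique up to conjugacy, and
\[
\bnd(G,H)\cong\sigma(G/L).
\]
This flow is metrisable, or minimal, if and only if $G/N$ is compact. Two algebraic subgroups of $G$ have isomorphic boundaries if and only if their cores are conjugate in $G$.
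\end{thm}

Neither group is assumed to be reductive. For parabolic subgroups and for the affine group, $L$ is just $H$. In general it is larger:

\begin{exam}
Let $G=\SL_n(k)$ and $H=\SL_m(k)$ with $2\leq m<n$. Then $M=H$ and $N/M\cong\GL_{n-m}(k)$. Hence $\bnd(G,H)$ is the Samuel compactification of the space of pairs formed by an $m$-plane in $k^n$ and a complete flag of a complementary subspace.
\end{exam}

\begin{exam}
Embed $H=\mathbf{PGL}_n(k)$ diagonally in $G=H\times H$, where $n\geq 2$. Then $M=N=L=H$. The $G$-uniform functions on $G/H\cong H$ are the bounded functions that are both left and right uniformly continuous. Thus $\bnd(H\times H,H)$ is the Roelcke compactification of $H$.
\end{exam}

Theorem~\ref{thm:alg} comes from an induction formula which requires nothing of the subgroup.

\begin{thm}\label{thm:any}
Let $H$ be an arbitrary subgroup of an algebraic group $G$ and let $N<G$ be the normaliser of its core. Then $\bnd(G,H)\cong\sigma\big(G\times_N\bnd(N,H)\big)$.
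\end{thm}

\medskip
Since $\bnd(G)$ is homogeneous for every connected Lie group, one would now expect $\bnd(G,H)$ to be of the form $\sigma(G/L)$ for every pair of connected Lie groups. This is false, and there is exactly one obstruction.

Lie groups will be real and second countable. For a closed subgroup $H$ of a Lie group $G$, define the \textbf{core algebra} $\fk m$ to be the subalgebra generated by all copies of $\fk{sl}_2(\RR)$ in the Lie algebra of $H$. Let $M$ be the corresponding connected subgroup and $N$ the stabiliser of $\fk m$ in $G$.

\begin{thm}\label{thm:Lie}
Let $G$ be a connected Lie group and $H$ a closed subgroup with $H/H^0$ amenable. Then $N/\ol M$ has a maximal co-compact amenable closed subgroup $L/\ol M$, and the following are equivalent:
\begin{enumerate}[(i)]
\item The orbit $\Ad(G)\fk m$ is locally closed in the Grassmannian of $\fk g$.
\item $\bnd(G,H)\cong\sigma(G/L)$.
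\item $\bnd(G,H)$ has an open orbit.
\end{enumerate}
\end{thm}

Condition~(i) is automatic when $\Ad(G)$ is open in an algebraic group, for instance when $G$ is semi-simple. A variation on the Mautner group violates it:

\begin{exam}
Let $t\in\RR$ act on $\CC^2$ by $(e^{it},e^{i\sqrt2\, t})$ and let $D=\RR\,(1,1)$. Consider
\[
G=(\RR^2\otimes_\RR\CC^2)\rtimes(\SL_2(\RR)\times\RR),\qquad H=(\RR^2\otimes_\RR D)\rtimes\SL_2(\RR).
\]
Here $M=H$. No $t\neq 0$ preserves $D$, and yet $t_iD\to D$ for some sequence $t_i\to\infty$. The orbit of $\fk m$ is therefore not locally closed, and $\bnd(G,H)$ has no open orbit.
\end{exam}

The assumption on $H/H^0$ cannot be dropped either, even when $G$ is simple.

\begin{prop}\label{prop:discrete}
Let $\Gamma<G=\mathbf{PSL}_2(\RR)$ be a co-compact surface group and let $H$ be the kernel of an epimorphism from $\Gamma$ to the free group $F_2$. Then $\bnd(G,H)$ has no open orbit.
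\end{prop}

Nevertheless, Corollary~\ref{cor:MHP} gives some control over all subgroups. It leads to a converse of Monod's theorem on parabolic subgroups.

\begin{thm}\label{thm:metr}
Let $H$ be any subgroup of a connected semi-simple Lie group $G$ with finite centre. If $\bnd(G,H)$ is metrisable, then $\bnd(G,H)\cong G/Q$ for a parabolic subgroup $Q$.
\end{thm}

\medskip
Finally, we compare different subgroups. Write $H\dom H'$ if $H$ is \textbf{co-amenable to $H'$ relative to $G$}, that is, if $H'$ has a fixed point in every affine $(G,H)$-flow~\cite[Def.~1.21]{Monod}. For an algebraic group in characteristic zero, the core algebra will mean the Lie algebra of the core.

\begin{thm}\label{thm:order}
Let $H,H'$ be either closed subgroups with amenable component groups in a Lie group $G$, or algebraic subgroups of an algebraic group $G$ over a local field of characteristic zero. Let $\fk m,\fk m'$ be their core algebras. Then
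\[
H\dom H'\quad\Longleftrightarrow\quad \fk m'\se\fk n\ \text{ for some }\ \fk n\in\ol{\Ad(G)\fk m},
\]
the closure being taken in the Grassmannian of $\fk g$.
\end{thm}

Limits are really needed. In $\SL_4(\RR)$, the subgroups $\SL_2\big(\RR[x]/(x^2-s^2)\big)$ with $s\neq0$ are conjugate to $\SL_2(\RR)\times\SL_2(\RR)$. The latter is thus relatively co-amenable to the group $\fk{sl}_2(\RR)\rtimes\SL_2(\RR)$ obtained at $s=0$. Such limit algebras also govern temperedness in the work of Benoist--Kobayashi~\cite{BKo}.

We leave two matters open. In positive characteristic, we determine the equivalence relation associated to $\dom$, but not the pre-order itself. For Zariski-dense discrete subgroups of infinite covolume, Theorem~\ref{thm:any} gives no information.

\section{Least majorants}\label{sec:env}
Write $H\sim H'$ when $H\dom H'$ and $H'\dom H$. We shall rely on the following facts; the numbering is that of the arXiv version of~\cite{Monod}.

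\begin{itemize}
\item[(F1)] $\Delta(G,H)$ admits a $G$-morphism to every affine $(G,H)$-flow, and it is the only irreducible affine $(G,H)$-flow to do so. Its only $G$-endomorphism is the identity~\cite[1.2, 2.5, 2.7]{Monod}.
\item[(F2)] An affine $(G,H)$-flow is irreducible if and only if the orbit closure of each $H$-fixed point contains all extremal points~\cite[2.3]{Monod}.
\item[(F3)] $H\dom H'$ if and only if $H'$ fixes a point of $\Delta(G,H)$, and $H\sim H'$ if and only if $\bnd(G,H)\cong\bnd(G,H')$. The latter holds when $H$ is a co-amenable subgroup of $H'$~\cite[4.1--4.3]{Monod}. If $H$ is closed and normal in $G$, then $\bnd(G,H)=\bnd(G/H)$.
\item[(F4)] Let $J$ be a Lie group or a closed subgroup of $\GL_n(k)$. A closed subgroup that fixes a point in every affine $J$-flow is amenable~\cite[Thm.~2]{CM}. Consequently, if $J$ has a co-compact amenable closed subgroup, then it has a maximal one $P$, unique up to conjugacy, and $\bnd(J)\cong J/P$~\cite[4.5, 5.1]{Monod}.
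\item[(F5)] For a continuous action of a second countable locally compact group $G$ on a locally compact space, an orbit $Gx$ is locally closed if and only if $G/G_x\to Gx$ is a homeomorphism (by Baire's theorem). For algebraic actions over local fields, all orbits are locally closed; see~\cite[3.1.3]{Zimmer} and~\cite[6.15]{BZ}.
\end{itemize}

The next argument adapts the use of equivariant projections in~\cite{BK} to topological groups.

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Let $K$ be the set of means on the space of $G$-uniform functions on $G/H$. In the weak-* topology, $K$ is an affine $G$-flow, and $H$ fixes the evaluation at the trivial coset. Choose an $H$-fixed point $x$ in $\Delta=\Delta(G,H)$. Any $G$-uniform function $\psi$ on $\Delta$ gives a $G$-uniform function $\psi_x(gH)=\psi(gx)$ on $G/H$. Continuous functions on $\Delta$ are $G$-uniform by compactness. Thus each $m\in K$ defines a probability measure $f\mapsto m(f_x)$ on $\Delta$, and taking barycentres yields a $G$-morphism $\theta\colon K\to\Delta$.

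By~(F1), there is a $G$-morphism $s\colon\Delta\to K$, and $\theta\circ s$ is the identity. In other words,
\begin{equation}\label{eq:retract}
f(z)=s(z)(f_x)\qquad\text{for all $z\in\Delta$ and all continuous affine $f$.}
\end{equation}
Given $\psi$ as in the statement, put $F(z)=s(z)(\psi_x)$. This function is continuous and affine. For continuous affine $f$, equation~\eqref{eq:retract} shows that $f\leq\psi$ implies $f\leq F$ and that $f\geq\psi$ implies $f\geq F$. Since $\psi$ is the supremum of its continuous affine minorants, the first implication gives $\psi\leq F$. The second shows that $F$ is the least majorant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MHP}]
Write $X=\bnd(G,H)$.

(i) The Birkhoff--Kakutani construction provides a continuous symmetric subadditive function $\ell\colon G\to[0,1]$ with $\ell(1)=0$ and $\ell=1$ outside $U$. Define $\phi=\sup_{g\in G}(1-\ell(g))\mathbf 1_{gA}$. This function on $X$ is lower semi-continuous, equals $1$ on $A$, vanishes outside $UA$, and satisfies $|\phi(gx)-\phi(x)|\leq\ell(g)$. Applying Theorem~\ref{thm:env} to $\mu\mapsto\int\phi\,d\mu$, we see that $\phi$ has a least continuous majorant $F$ on $X$. We have $F\geq1$ on $\ol A$, while Urysohn's lemma forces $F=0$ outside $\ol{UA}$. Hence $\ol A\se\{F>0\}\se\ol{UA}$.

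(ii) Let $x\in X$ and let $U$ be a compact symmetric identity neighbourhood. We claim that $Ux$ is a neighbourhood of $x$. If not, choose $x_n\to x$ with $x_n\notin Ux$. The compact sets $Ux_n$ avoid $x$, so after extraction $Ux_n$ is disjoint from the compact set $C_n=\{x\}\cup\{x_m:m>n\}$. Choose open sets $A'_n\ni x_n$ and $B_n\supseteq C_n$ with $UA'_n\cap B_n=\varnothing$, and put $A_n=A'_n\cap\bigcap_{j<n}B_j$. Then $x_n\in A_n$ and $UA_n\cap A_m=\varnothing$ for $n\neq m$. If $A$ is the union of the $A_n$ for even $n$, then $x\in\ol A$, but $\ol{UA}$ contains no $x_m$ with $m$ odd. This contradicts~(i).

Thus all orbits are open, hence closed, and are homogeneous spaces. One of them has positive mass for some $H$-invariant probability measure. By irreducibility, that orbit is all of $X$.
\end{proof}

\section{Flags and induction}
The difficulty in identifying a boundary with a Samuel compactification is to exclude invariant measures at infinity. We shall detect them with partial flags.

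Let a topological group $H$ act continuously and linearly on a finite-dimensional $k$-vector space $V$. Denote by $\Fl_d(V)$ the compact space of chains $F=(F_1\subset\dots\subset F_d)$ of subspaces with $\dim F_i=i$, and define $\tau\colon\Fl_d(V)\to\Gr_d(V)$ by $\tau(F)=F_d$. The space of complete flags is denoted by $\Fl(V)$.

\begin{defi}
An invariant subspace $W\se V$ is \textbf{amenable} if $H$ preserves a probability measure on $\Fl(W)$.
\end{defi}

This is equivalent to the amenability of the closure of the image of $H$ in $\GL(W)$; compare Moore~\cite{Moore}. Indeed, flag stabilisers are soluble, so $\prob(\Fl(W))$ maps to every affine $\GL(W)$-flow and~(F4) applies. The following lemma plays the role usually given to Furstenberg's lemma on projective measures~\cite{Fur76}.

\begin{lem}\label{lem:flag}
\leavevmode
\begin{enumerate}[(i)]
\item There is a largest amenable subspace $\Am_H(V)$. Its formation commutes with finite direct sums.
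\item If $H$ preserves a probability measure $\nu$ on $\Fl_d(V)$, then $\tau(F)\se\Am_H(V)$ for every $F$ in the support of $\nu$.
\item If $H_1\lhd H$ is closed and $H/H_1$ is amenable, then $\Am_{H_1}(V)=\Am_H(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given chains $F^1,\dots,F^r$, list the subspaces
\[
\tau(F^1)+\dots+\tau(F^{a-1})+F^a_i
\]
in the lexicographic order of $(a,i)$. The dimension grows by at most one at each step. Deleting repetitions, we obtain a complete flag of $\sum_a\tau(F^a)$. This \emph{concatenation} is an equivariant Borel map.

(i) Concatenation applied to a product measure shows that a sum of two amenable subspaces is amenable. Likewise, an equivariant linear image of an amenable subspace is amenable: take images of flags and delete repetitions. Both claims follow.

(ii) Let $S$ be the support of $\nu$ and $W$ the invariant subspace spanned by all $\tau(F)$ with $F\in S$. For large $r$, the tuples with $\sum_a\tau(F^a)=W$ form a non-empty open invariant subset of $S^r$. Restrict $\nu^{\otimes r}$ to that subset, normalise and concatenate. The result is an invariant probability measure on $\Fl(W)$.

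(iii) The subspace $W=\Am_{H_1}(V)$ contains $\Am_H(V)$ and is $H$-invariant. The $H_1$-invariant probability measures on $\Fl(W)$ form an affine $H/H_1$-flow, so one of them is $H$-invariant.
\end{proof}

\begin{thm}\label{thm:ind}
Let $V$ be a continuous finite-dimensional representation over $k$ of a second countable locally compact group $G$. Let $H<G$ be any subgroup and let $N$ be the stabiliser of $W=\Am_H(V)$. If the orbit $GW$ is locally closed in the Grassmannian, then
\[
\bnd(G,H)\cong\sigma\big(G\times_N\bnd(N,H)\big).
\]
\end{thm}

We follow the pattern of~\cite[7.3]{Monod}, with Lemma~\ref{lem:flag} as the new ingredient.

\begin{proof}
Put $Z=\bnd(N,H)$ and $X=\sigma(G\times_NZ)$. We view $Z$ as a compact subset of $X$; then $GZ$ is dense in $X$. Every continuous $N$-map from $Z$ to a $G$-flow extends uniquely to a continuous $G$-map on $X$.

Since $H$ preserves a measure on $Z$, the space $\prob(X)$ is an affine $(G,H)$-flow. Any affine $(G,H)$-flow $K$ is also an affine $(N,H)$-flow, and so it receives a continuous $N$-map from $Z$ by~(F1). Extending and integrating, we get a $G$-morphism $\prob(X)\to K$. It remains to show that $\prob(X)$ is irreducible.

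Let $d=\dim W$ and let $\pi\colon X\to\Gr_d(V)$ extend the constant map $W$ on $Z$. By the definition of $W$, the space $\prob(\Fl(W))$ is an affine $(N,H)$-flow. Hence there is a continuous $N$-map $Z\to\prob(\Fl(W))$, which extends to a $G$-map $\Phi\colon X\to\prob(\Fl_d(V))$. By uniqueness of extensions, $\tau_*\Phi(x)=\delta_{\pi(x)}$ for all $x\in X$.

Let now $\mu\in\prob(X)$ be $H$-invariant. Then so is $\nu=\int\Phi\,d\mu$. Since $W$ is its own only $d$-dimensional subspace, Lemma~\ref{lem:flag}(ii) gives
\[
\pi_*\mu=\tau_*\nu=\delta_W.
\]
We claim that $\pi\inv(W)=Z$. Indeed, write a point $x$ of this fibre as the limit of a net $g_iz_i$ with $z_i\in Z$. Then $g_iW\to W$, and hence $g_iN\to N$ in $G/N$ by~(F5). Passing to a subnet and replacing $(g_i,z_i)$ by $(g_in_i,n_i\inv z_i)$ for suitable $n_i\in N$, we can assume $g_i\to1$. Then $z_i\to x$, and so $x\in Z$.

Thus $\mu$ is an $H$-invariant measure on $Z$. By~(F2), $\ol{N\mu}$ contains every Dirac mass on $Z$. Therefore $\ol{G\mu}$ contains every Dirac mass on $X$, and~(F2) concludes the proof.
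\end{proof}

\section{Algebraic groups}
A \textbf{rational representation} will mean a finite-dimensional algebraic representation of $\GL_n$ defined over $k$. By Chevalley's theorem~\cite[5.1]{Borel}, every algebraic subgroup is the stabiliser of a line in one of them.

\begin{lem}\label{lem:core}
Every subgroup $H<\GL_n(k)$ has a core $M$. It consists of the elements of $\GL_n(k)$ that fix $\Am_H(V)$ pointwise for all rational representations $V$, and $\Am_H(V)=V^M$ for all such $V$.

Moreover, we can choose $V$ so that the pointwise stabiliser of $V^M$ is $M$ and its setwise stabiliser is the normaliser of $M$.
\end{lem}

\begin{proof}
Define $M$ as the common pointwise stabiliser in the statement. Suppose that $M_1\lhd H^z$ is Zariski-closed and that $J/M_1$ is amenable, where $J=\ol{HM_1}$. Let $D\se V$ be a line with stabiliser $M_1$. Invariant lines are amenable, so Lemma~\ref{lem:flag}(iii) gives
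\[
D\se\Am_{M_1}(V)=\Am_J(V)\se\Am_H(V).
\]
Hence $M<M_1$. In particular, $M<H^z$.

By Noetherianity and Lemma~\ref{lem:flag}(i), there is a single $V$ for which $M$ is the pointwise stabiliser of $W=\Am_H(V)$. The group $H^z$ preserves $W$, and $M$ is the kernel of $H^z\to\GL(W)$. By~(F5), this identifies $H^z/M$ topologically with a locally closed, hence closed, subgroup of $\GL(W)$. Since $W$ is amenable, so is $\ol{HM}/M$. This proves that $M$ is the core of $H$.

For any rational $V'$, the amenable group $\ol{HM}/M$ acts on $(V')^M$. Thus $(V')^M\se\Am_H(V')$, and the reverse inclusion holds by definition. Finally, the normaliser of $M$ preserves $W=V^M$, and any element preserving $W$ normalises its pointwise stabiliser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Apply Theorem~\ref{thm:ind} to the representation chosen in Lemma~\ref{lem:core}. The orbit of $W=V^M$ is locally closed by~(F5).
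\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Keep the same $W$. By~(F5), the group $N/M$ is a closed subgroup of $\GL(W)$ with locally closed orbits on $\Fl(W)$. A minimal subflow of $\Fl(W)$ is therefore a single orbit, whose stabilisers in $N/M$ are soluble and co-compact. Now~(F4) provides $L$. Since $H/M$ is amenable, (F3) gives
\[
\bnd(N,H)\cong\bnd(N,M)=\bnd(N/M)\cong N/L.
\]
Theorem~\ref{thm:any} then yields $\bnd(G,H)\cong\sigma(G/L)$.

If $G/N$ is compact, this flow is just $G/L$. Otherwise $G/L$ is a proper open subset of it. In that case the flow is not minimal, and it is not metrisable by Corollary~\ref{cor:MHP}.

Since $H\sim M$, conjugate cores give isomorphic boundaries. Conversely, $\sigma(G/L)$ has only one open orbit and hence determines $L$ up to conjugacy. By Lemma~\ref{lem:flag}(iii), we have $\Am_L(V)=\Am_M(V)=\Am_H(V)$ for all rational $V$. Thus $M$ is recovered as the core of $L$ by Lemma~\ref{lem:core}.
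\end{proof}

\section{Lie groups}
We shall use that, in characteristic zero, the derived algebra of any linear Lie algebra is the Lie algebra of an algebraic group~\cite[7.9]{Borel}.

\begin{lem}\label{lem:Lie}
Let $H$ be a closed subgroup of a Lie group $G$ with $H/H^0$ amenable, and let $\fk m$, $M$, $N$ be as in the Introduction.
\begin{enumerate}[(i)]
\item $\fk m$ is perfect and $H\sim M$.
\item $\Am_M(V)=V^M$ for every continuous finite-dimensional real representation $V$ of $G$.
\item For some such $V$, the stabiliser of $W=V^M$ is $N$ and the map $gW\mapsto\Ad(g)\fk m$ is a homeomorphism between the two orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The algebra $\fk m$ is generated by perfect subalgebras and is normalised by $H$. By Levi's theorem, a copy of $\fk{sl}_2(\RR)$ in the Lie algebra of $H/\ol M$ would lift to that of $H$; hence there is none. The Levi factor of $H/\ol M$ is thus compact. As the component group is amenable, $H/\ol M$ is amenable.

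(ii) A connected linear group with Lie algebra $\fk{sl}_2(\RR)$ is closed and non-amenable. Each copy of $\fk{sl}_2(\RR)$ in $\fk m$ must therefore annihilate $\Am_M(V)$. The other inclusion is clear.

(iii) Let $C$ be the Zariski closure of $\Ad(M)$ in $\GL(\fk g)$. Its Lie algebra is $\ad(\fk m)$, since $\fk m$ is perfect. By~(ii) and Lemma~\ref{lem:core}, $C$ is the core of $\Ad(M)$; choose $V$ as in that lemma. An automorphism of $\fk g$ stabilises $W$ if and only if it normalises $C$. This means that it preserves $\fk m+\fk z$, where $\fk z$ is the centre of $\fk g$. Taking derived algebras, this is equivalent to preserving $\fk m$. Thus $W$ and $\fk m$ have the same stabiliser in the algebraic group $\Aut(\fk g)$, and we conclude with~(F5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
We first check that $N/N^0$ is amenable. Give the commutator subgroup $D$ of $G$ its own Lie group topology. Then $\Ad(D)$ is the identity component of a real algebraic group, so the stabiliser of $\fk m$ in $\Ad(D)$ has finitely many components. As $N\cap D$ is a central extension of this stabiliser, its component group is virtually abelian. Hence so is its image in $N/N^0$. That image contains the commutator subgroup of $N/N^0$, whence the claim.

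Now $N$ acts on the compact manifold of minimal parabolic subalgebras of the semi-simple quotient of its Lie algebra. The group $N^0$ is transitive there, with amenable stabilisers. The stabilisers in $N$ are thus co-compact and amenable. Taking the closure of the image of one of them in $N/\ol M$, we obtain $L$ from~(F4), together with $\bnd(N,M)\cong N/L$.

By Lemma~\ref{lem:Lie}(i), we can replace $H$ by $M$. Take $V$ and $W$ as in Lemma~\ref{lem:Lie}(iii) and let $d=\dim W$. Then (i)$\Rightarrow$(ii) follows from Theorem~\ref{thm:ind}, and (ii)$\Rightarrow$(iii) is trivial.

Suppose that $X=\bnd(G,M)$ has an open orbit $O$. By irreducibility, $X\setminus O$ carries no $M$-invariant probability measure. Hence \emph{every} $M$-invariant $\nu\in\prob(X)$ is concentrated on $O$; fix one. By~(F1), there is a $G$-morphism $\Phi\colon\prob(X)\to\prob(\Fl_d(V))$, and Lemma~\ref{lem:flag}(ii) gives $\tau_*\Phi(\nu)=\delta_W$. It follows that $\tau_*\Phi(\delta_x)=\delta_W$ for all $x$ in the support of $\nu$. The stabiliser of such a point lies in $N$. Therefore $x\mapsto\tau_*\Phi(\delta_x)$ defines a $G$-map $\pi\colon O\to G/N$ which sends $\nu$ to the Dirac mass at the trivial coset. This map is continuous because $O$ is a homogeneous space by~(F5).

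If~(i) fails, then by~(F5) there is a sequence $g_i$ such that $\Ad(g_i)\fk m\to\fk m$ while $g_iN$ stays outside a neighbourhood of the trivial coset. Then $g_iN$ leaves every compact subset of $G/N$, since the trivial coset is its only possible accumulation point. Let $\nu'$ be an accumulation point of $g_i\nu$. In view of $\pi$, each compact subset of $O$ is eventually $g_i\nu$-null, so that $\nu'(O)=0$. On the other hand, every $\xi\in\fk m$ is a limit of elements $\xi_i\in\Ad(g_i)\fk m$. Since $\exp\xi_i$ fixes $g_i\nu$, the element $\exp\xi$ fixes $\nu'$. Thus $\nu'$ is $M$-invariant, a contradiction.
\end{proof}

\section{Limits of subalgebras}
For Theorem~\ref{thm:order} we apply Lemma~\ref{lem:flag} to infinitely many representations at once, and we read off the dimension of a Lie algebra from the growth of its invariants.

In this section, $k$ has characteristic zero. Let $R_j$ be the space of polynomials of degree at most $j$ on $\fk{gl}_n(k)$, on which $\GL_n(k)$ acts by right translations.

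\begin{lem}\label{lem:growth}
Let $\fk b\se\fk{gl}_n(k)$ be a Lie subalgebra of codimension $t$. Then $\dim R_j^{\fk b}\leq\binom{j+t}{t}$ for all $j$. If $\fk b$ is perfect, there is $r\geq1$ such that $\dim R_{rj}^{\fk b}\geq\binom{j+t}{t}$ for all $j$.
\end{lem}

\begin{proof}
Let $\fk c$ be a linear complement of $\fk b$. The products $(1+c)\exp\xi$ with small $c\in\fk c$ and $\xi\in\fk b$ fill a neighbourhood of the identity. An invariant polynomial is therefore determined by its restriction to the $t$-dimensional affine space $1+\fk c$. This gives the upper bound.

If $\fk b$ is perfect, then it is algebraic. By Chevalley's theorem it is the stabiliser in $\fk{gl}_n(k)$ of a line in a rational representation. Being perfect, it is in fact the annihilator of a vector $v$ spanning this line. The map $T\mapsto Tv$ on $\GL_n(k)$ has rank $t$ at the identity, so $t$ of its coordinates are algebraically independent. They are $\fk b$-invariant quotients of polynomials by powers of the determinant, and the determinant is itself $\fk b$-invariant. Hence there exist $t$ algebraically independent invariant polynomials, of degree at most $r$ say. The monomials of degree at most $j$ in them give the lower bound.
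\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $M,M'$ be the connected subgroups defined by $\fk m,\fk m'$ in the Lie case, and the cores in the algebraic case. We can replace $H,H'$ by $M,M'$. Let $\rho\colon G\to\GL_n(k)$ be the adjoint representation in the Lie case and the inclusion in the algebraic case. Either way, $\fk z=\ker d\rho$ is central in $\fk g$ and $\Ad(G)$-invariant.

In both cases $\fk m$ is perfect and $\Am_M(V)=V^M=V^{\fk m}$ for rational $V$; the same holds for $M'$. For Lie groups, this is Lemma~\ref{lem:Lie}. For algebraic groups, $M$ is its own core by Lemmas~\ref{lem:flag}(iii) and~\ref{lem:core}. It has thus no non-trivial finite or abelian algebraic quotient, so it is Zariski-connected with perfect Lie algebra.

\smallskip
Suppose $M\dom M'$. Choose a complete flag $F^j$ of $R_j^{M}$ for each $j$. Then
\[
y=\big(\fk m,\ \fk m+\fk z,\ (F^j)_{j\geq 0}\big)
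\]
is an $M$-fixed point in a countable product of Grassmannians and partial flag spaces. Hence $M'$ preserves a probability measure on $\ol{Gy}$. Take a point $\lim g_iy$ in the support of that measure, and put
\[
\fk n=\lim\Ad(g_i)\fk m,\qquad \fk n_1=\lim\Ad(g_i)(\fk m+\fk z),\qquad S_j=\lim g_iR_j^{M}.
\]
By continuity, $\fk n_1$ annihilates $S_j$. By Lemma~\ref{lem:flag}(ii), so does $\fk m'$. Thus $S_j\se R_j^{\fk b}$, where $\fk b$ is the Lie algebra generated by $d\rho(\fk n_1)$ and $d\rho(\fk m')$.

Let $t$ be the codimension of $d\rho(\fk m)$ in $\fk{gl}_n(k)$ and $u$ that of $\fk b$. Lemma~\ref{lem:growth} gives
\[
\binom{j+t}{t}\leq\dim R_{rj}^{M}=\dim S_{rj}\leq\binom{rj+u}{u}
\]
for all $j$, whence $u\geq t$. But $\fk n_1$ contains $\fk z$, so $d\rho(\fk n_1)$ has codimension $t$. It follows that $\fk b=d\rho(\fk n_1)$, and therefore $\fk m'\se\fk n_1$. The inclusion $[\fk m+\fk z,\fk m+\fk z]\se\fk m$ passes to the limit, and we conclude
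\[
\fk m'=[\fk m',\fk m']\se[\fk n_1,\fk n_1]\se\fk n.
\]

Conversely, suppose $\fk m'\se\lim\Ad(g_i)\fk m$. Let $x$ be an $M$-fixed point of an affine $G$-flow and let $x'$ be an accumulation point of $g_ix$. It suffices to show that a co-amenable subgroup of $M'$ fixes $x'$. Write any $\xi\in\fk m'$ as $\lim\xi_i$ with $\xi_i\in\Ad(g_i)\fk m$.

If $k$ is archimedean, then $\exp\xi=\lim\exp\xi_i$ fixes $x'$. These exponentials generate a subgroup of finite index in $M'$.

Otherwise, let $\xi$ be nilpotent. For a suitable norm on $k^n$, it lies in an open ball around zero on which the exponential series converges uniformly; so does $\xi_i$ for large $i$. We have $\exp\xi_i\in g_iMg_i\inv$, because the equations of that group vanish on the formal series $\exp(s\xi_i)$. Again $\exp\xi$ fixes $x'$. Hence $x'$ is fixed by the closed normal subgroup of $M'$ generated by the unipotent elements. Now $M'$ is a semi-direct product of its unipotent radical with a semi-simple group, and the unipotent elements of the latter generate a co-compact subgroup~\cite[I.2.3.1]{Margulis}. This completes the proof.
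\end{proof}

\section{Arbitrary subgroups of semi-simple groups}
The first proof below combines Corollary~\ref{cor:MHP} with classical facts on co-compact subgroups, for which compare Witte~\cite{Witte}. We include the arguments.

\begin{proof}[Proof of Theorem~\ref{thm:metr}]
By Corollary~\ref{cor:MHP}, we have $\bnd(G,H)\cong G/L$ for a closed co-compact subgroup $L$. Then $H\dom L$ by~(F3). Also $L\dom H$, since $H$ preserves a probability measure on $G/L$. Let $J$ be the normaliser of $L^0$. Then $L/L^0$ is a uniform lattice in $J/L^0$, so $L$ is co-amenable in $J$. Thus $H\sim J$. Moreover, $J$ has finitely many components, because $\Ad(G)$ is open in $\Aut(\fk g)$ and the centre of $G$ is finite.

The space $G/J$ is a compact orbit in the Grassmannian of $\fk g$. Let $G=KAU$ be an Iwasawa decomposition. One-parameter subgroups of $AU$ have real eigenvalues, so their orbits in the Grassmannian converge to fixed points. By induction along a normal series with one-dimensional quotients, $AU$ fixes a point of $G/J$. After conjugation, we can assume $AU<J$.

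The Lie algebra $\fk j$ of $J$ is now the sum of its intersections with $\fk g_0$ and with the restricted root spaces, and it contains $\fk g_\alpha$ for all $\alpha>0$. If it contains some $\xi\neq0$ in $\fk g_{-\alpha}$, then it contains $(\ad\,\xi)^2\fk g_\alpha$, which is $\fk g_{-\alpha}$ by $\fk{sl}_2$-theory. Therefore $\fk q=\fk g_0+\fk j$ is the Lie algebra of a parabolic subgroup $Q$.

The root spaces contained in $\fk j$ generate a subalgebra $\fk i\se\fk j$ which is an ideal of $\fk q$. Since $\fk q/\fk i$ is a quotient of $\fk g_0$, every copy of $\fk{sl}_2(\RR)$ in $\fk q$ lies in $\fk i$. Thus $J$ and $Q$ have the same core algebra, and $H\sim J\sim Q$ by Lemma~\ref{lem:Lie}. Finally, $\bnd(G,Q)\cong G/Q$ by~\cite[1.13]{Monod}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
Consider the minimal $G$-flow $X=G\times_\Gamma\bnd(F_2)$, in which $H$ fixes $\bnd(F_2)$ pointwise. The $H$-fixed points of $\Delta(G,H)$ form an affine $F_2$-flow, which receives a continuous equivariant map from $\bnd(F_2)$. This extends to a $G$-map $X\to\Delta(G,H)$. Its image is minimal and contains an $H$-fixed point; by~(F2), this image is $\bnd(G,H)$.

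If there were an open orbit, we would therefore have $\bnd(G,H)\cong G/L$ with $L$ co-compact and $H<L$. Being a non-trivial normal subgroup of $\Gamma$, the group $H$ is Zariski-dense. Hence $L$ is either $G$ or a uniform lattice. In both cases $G$ fixes a point of $\Delta(G,H)$, and thus also of the affine $(G,H)$-flow $\prob(X)$. An invariant probability measure on the induced space $X$ comes from a $\Gamma$-invariant one on $\bnd(F_2)$. This is impossible, since $F_2$ is not amenable.
\end{proof}

\end{document}
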